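\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Ramsey numbers of loose cycles in uniform hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-uniform loose cycle $\cC_n^k$ is obtained from a cycle with $n$ edges
by adding $k-2$ new vertices to each edge. Omidi and Shahsiah proved that
$R(\cC^k_n,\cC^k_n)=(k-1)n+\lfloor\frac{n-1}{2}\rfloor$ for $n\geq 2$ and
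$k\geq 8$. We give a short, self-contained proof that works for every $k\geq 3$.
The same argument shows that
$$R(\cC^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor$$
for all $n\geq m\geq 3$ and $k\geq 3$, as those authors conjectured.

\medskip
\noindent{\bf Keywords:} Ramsey number, Loose cycle, Loose path, Uniform hypergraph.\\
AMS subject classification: 05C55, 05C65, 05D10.
\end{abstract}

\section{Introduction}

Let $\cK^k_N$ be the complete $k$-uniform hypergraph on $N$ vertices. The
\emph{Ramsey number} $R(\cH_1,\cH_2)$ of two $k$-uniform hypergraphs is the
least $N$ for which the edges of $\cK^k_N$ cannot be colored red and blue
without creating a red $\cH_1$ or a blue $\cH_2$. Let $v_0,\ldots,v_n$ be
distinct vertices and let $A_1,\ldots,A_n$ be disjoint sets of $k-2$ further
vertices each. The edges $e_i=\{v_{i-1},v_i\}\cup A_i$, $1\leq i\leq n$, form
the \emph{loose path} $\cP^k_n$. For $n\geq 2$, identifying $v_n$ with $v_0$
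gives the \emph{loose cycle} $\cC^k_n$, which has $(k-1)n$ vertices. We call
these simply the path and the cycle of \emph{length} $n$.

The first results on Ramsey numbers of long loose cycles were asymptotic and
used the regularity method. Haxell et al.\ \cite{HLPRRSS} for $k=3$, and
Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi \cite{GSS} for general $k$, proved that
$R(\cC^k_n,\cC^k_n)=(k-\frac12+o(1))n$. Gy\'arf\'as and Raeisi \cite{GR} found
the exact values for $n=3$ and $n=4$. Omidi and Shahsiah proposed a general
formula.

\begin{conjecture}[\cite{OSuniform}]\label{conj}
If $k\geq 3$ and $n\geq m\geq 3$, then
$R(\cC^k_n,\cC^k_m)=(k-1)n+\lfloor\frac{m-1}{2}\rfloor$.
\end{conjecture}

They proved it for $k=3$ \cite{OS3,OSuniform}, for $m=3$ \cite{OSuniform}, and
for $k=4$ unless $n=m$ is even \cite{OS4}. Shahsiah \cite{S5} proved it for
$k=5$ and $n\geq\lfloor\frac{3m}{2}\rfloor$. For larger $k$, the diagonal case
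is known.

\begin{theorem}[Omidi and Shahsiah \cite{OSdiagonal}]\label{diagonal}
If $k\geq 8$ and $n\geq 2$, then
$R(\cC^k_n,\cC^k_n)=(k-1)n+\lfloor\frac{n-1}{2}\rfloor$.
\end{theorem}

The proof in \cite{OSdiagonal}, which is the only one we know of, joins two
cycles of length about $n/2$. It needs a long case analysis that depends on $n$
modulo $4$ and on the parity of $k$. We give a short proof of the following
statement, which contains both Theorem \ref{diagonal} and Conjecture \ref{conj}.

\begin{theorem}\label{main}
Let $k\geq 3$. If $n\geq m\geq 3$ or $n=m=2$, then
$$R(\cC^k_n,\cC^k_m)=(k-1)n+\Big\lfloor\frac{m-1}{2}\Big\rfloor.$$
\end{theorem}

By \cite[Theorem 2.2]{OSuniform}, Conjecture \ref{conj} is equivalent to the
next statement, which therefore also holds.

\begin{corollary}
If $k\geq 3$ and $n\geq m\geq 3$, then
$$R(\cP^k_n,\cP^k_m)=R(\cP^k_n,\cC^k_m)=R(\cC^k_n,\cC^k_m)+1
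=(k-1)n+\Big\lfloor\frac{m+1}{2}\Big\rfloor.$$
\end{corollary}

The lower bound in Theorem \ref{main} is \cite[Lemma 1]{GR}, and we recall its
proof. Take disjoint sets $S$ and $T$ of sizes $(k-1)n-1$ and
$\lfloor\frac{m-1}{2}\rfloor$. Color the edges inside $S$ red and the other
edges in $S\cup T$ blue. Then $S$ is too small to contain $\cC^k_n$, and a blue
cycle has at most $2|T|<m$ edges. So only the upper bound remains, and its proof
uses no outside results.

From now on $k\geq 3$, and an \emph{edge} is any $k$-set of vertices of a
red-blue colored complete $k$-uniform hypergraph. For distinct vertices $x$ and
$y$, an \emph{$x$--$y$ path} is a path in which $x$ lies only in the first edge
and $y$ lies only in the last edge. Two $x$--$y$ paths with no other common
vertex form a cycle.

Section 2 describes the idea of the proof and its sources. Section 3 states four
lemmas, from which Section 4 derives Theorem \ref{main}. Section 5 contains some
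remarks, and the lemmas are proved in Appendix A.

\section{Outline of the proof of Theorem \ref{main}}

By induction we may assume that there is a red cycle $\cC$ of length $n-1$ but
none of length $n$. We grow a blue path $\cQ$ alongside $\cC$. At each end we
keep a vertex of $\cQ$ that is not in $\cC$ and a vertex of $\cC$ that is not in
$\cQ$. Call a vertex \emph{free} if it lies in neither $\cC$ nor $\cQ$. The main
step (Lemma \ref{extend}) lengthens $\cQ$ either by one edge at no cost, or by
two edges at the cost of one free vertex. This rate accounts for the term
$\lfloor\frac{m-1}{2}\rfloor$. When $\cQ$ reaches length $m-2$, two more edges
complete a red $\cC^k_n$ or a blue $\cC^k_m$ (Lemma \ref{close}).

This induction, and the idea of a blue path that has its ends outside $\cC$ and
misses a vertex of the last red edge it visits, come from Omidi and Shahsiah's
treatment of $k=3$ \cite{OSuniform}. They were adapted to $k=4$ and $k=5$ in
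\cite{OS4,S5}. Those papers fix $\cC$ and find the blue edges in lists made for
the given $k$. The main new point here is that \emph{$\cC$ changes as $\cQ$
grows}. If a blue edge uses many free vertices, we move the nearby edge of $\cC$
towards it, one vertex at a time, until the next move would turn that edge blue.
This gives a blue edge with only one vertex outside the new red cycle, whatever
the value of $k$. The tool for this, Lemma \ref{walk}, is a variant of
\cite[Remark 3]{GR}. Such one-vertex exchanges are also used in
\cite{OSdiagonal}, there between two fixed cycles.

\section{Preliminaries}

The first two lemmas hold in every red-blue coloring.

\begin{lemma}\label{walk}
Let $e$ be a red edge, $g$ a blue edge and $y\in e$. Then $e\cup g$ contains a
red edge $e'$ and a blue edge $g'$ such that $|e'\cap g'|=k-1$,
$e\cap g\subseteq e'\cap g'$ and $y\in e'$.
\end{lemma}

\begin{lemma}\label{close}
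Let $r,r',b,b'$ be distinct vertices and let $X$ be a set of $2k-4$ other
vertices. Then $X\cup\{r,r',b,b'\}$ contains a red $r$--$r'$ path of length $2$
or a blue $b$--$b'$ path of length $2$.
\end{lemma}

\begin{remark}\label{setting}
For the other two lemmas, let $n\geq 3$ and $t\geq k$. Assume that the vertex set
$V$ has size $(k-1)(n-1)+t$, and that there is a red $\cC^k_{n-1}$ but no red
$\cC^k_n$. We write any red cycle of length $n-1$ as $\cC=e_1\ldots e_{n-1}$,
where $e_i=\{v_{i-1},v_i\}\cup A_i$ and indices are taken modulo $n-1$. Every
such cycle misses exactly $t$ vertices and has the following property.
\begin{itemize}
\item[$(*)$] Let $p\in A_{i-1}\cup\{v_{i-1}\}$ and $q\in A_{i+1}\cup\{v_i\}$.
Every $p$--$q$ path of length $2$ whose other vertices lie in
$A_i\cup(V\setminus V(\cC))$ has a blue edge.
\end{itemize}
Indeed, a red path of this kind could replace $e_i$, giving a red $\cC^k_n$.
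\end{remark}

\begin{definition}\label{config}
Let $1\leq\ell\leq n-2$. An \emph{$(\ell,s)$-configuration} consists of a red
cycle $\cC=e_1\ldots e_{n-1}$, a blue $b_0$--$b$ path $\cQ$ of length $\ell$, and
distinct vertices $r_0\in A_1\cup\{v_0\}$ and $r\in A_\ell\cup\{v_\ell\}$, such
that
\begin{itemize}
\item[$P_1$:] $V(\cQ)\cap V(\cC)\subseteq e_1\cup\dots\cup e_\ell$;
\item[$P_2$:] $b_0,b\notin V(\cC)$ and $r_0,r\notin V(\cQ)$;
\item[$P_3$:] the set $W=V\setminus(V(\cC)\cup V(\cQ))$ of \emph{free} vertices
has size $s$.
\end{itemize}
\end{definition}

\begin{lemma}\label{start}
In the setting of Remark \ref{setting},
\begin{itemize}
\item[\rm(i)] there is a $(1,t-2)$-configuration;
\item[\rm(ii)] if $n\geq 4$, there is a $(2,t-2)$-configuration.
\end{itemize}
\end{lemma}

\begin{lemma}\label{extend}
In the setting of Remark \ref{setting}, let $2\leq\ell\leq n-3$ and $s\geq k-1$.
Suppose that there is an $(\ell,s)$-configuration but no
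$(\ell+1,s)$-configuration. Then
\begin{itemize}
\item[\rm(i)] there is an $(\ell+1,s-1)$-configuration;
\item[\rm(ii)] if $\ell\leq n-4$, there is an $(\ell+2,s-1)$-configuration.
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{main}}

We use induction on $n$. Consider a red-blue coloring on a set $V$ of
$(k-1)n+\lfloor\frac{m-1}{2}\rfloor$ vertices.

For $n=m=2$ we argue as in \cite{OSdiagonal}. We may assume that both colors
occur, so Lemma \ref{walk} gives a red edge $e$ and a blue edge $g$ with
$|e\cap g|=k-1$. The $k-1$ vertices outside $e\cap g$, together with one vertex
of $e\cap g$, form an edge that meets each of $e$ and $g$ in exactly two
vertices. With one of them it forms a monochromatic $\cC^k_2$.

Now let $n\geq m\geq 3$, and suppose that there is no red $\cC^k_n$ and no blue
$\cC^k_m$. If $n>m$, the induction hypothesis for $(n-1,m)$ gives a red
$\cC^k_{n-1}$. If $n=m$, the hypothesis for $(n-1,n-1)$ gives a monochromatic
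$\cC^k_{n-1}$, which by symmetry we may take to be red. So we are in the setting
of Remark \ref{setting}, with $t=k-1+\lfloor\frac{m-1}{2}\rfloor$.

Call an $(\ell,s)$-configuration \emph{good} if
$$\ell\leq m-2\qquad\text{and}\qquad s\geq k-2+\frac{m-2-\ell}{2}.$$
Lemma \ref{start} gives a good configuration, with $\ell=1$ if $m=3$ and with
$\ell=2$ if $m\geq 4$. Choose a good configuration with $\ell$ maximum.

We claim that $\ell=m-2$. Otherwise $2\leq\ell\leq m-3\leq n-3$ and $s\geq k-1$,
and by maximality there is no $(\ell+1,s)$-configuration. Apply Lemma
\ref{extend}(i) if $\ell=m-3$, and Lemma \ref{extend}(ii) if $\ell\leq m-4$. The
resulting configuration is good, contrary to the choice of $\ell$.

Thus $\cQ$ has length $m-2$ and $|W|\geq k-2$. Choose $X\subseteq A_{m-1}\cup W$
with $|X|=2k-4$. Put $r'=r_0$ if $m=n$, and $r'=v_{m-1}$ if $m<n$. The vertices
$r,r',b,b_0$ are distinct and lie outside $X$. By $(*)$ with $i=m-1$, the set
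$X\cup\{r,r',b,b_0\}$ contains no red $r$--$r'$ path of length $2$. By Lemma
\ref{close}, it contains a blue $b$--$b_0$ path of length $2$. Since $\cQ$ avoids
$X\cup\{r,r'\}$, this path and $\cQ$ form a blue $\cC^k_m$, a contradiction.
\hfill$\blacksquare$

\section{Concluding remarks and open problems}

The condition $k\geq 3$ cannot be dropped. For $k=2$ and $n=m=3$ the formula
would give $4$, whereas the Ramsey number of a triangle is $6$.

It is natural to ask for the exact Ramsey numbers of loose cycles with three or
more colors; the value $R(\cC^3_3,\cC^3_3,\cC^3_3)=8$ was found in \cite{GR}. Our
argument does not carry over directly, because both $(*)$ and Lemma \ref{walk}
rely on every edge that is not red being blue.

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{theorem}{0}

\noindent\textbf{Proof of Lemma \ref{walk}.}
Transform $e$ into $g$ by exchanging the vertices of $e\setminus g$ for those of
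$g\setminus e$, one at a time. If $y\notin g$, remove $y$ last. Let $g'$ be the
first blue edge in this sequence and let $e'$ be the edge just before it.
\hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{close}.}
Fix $Y\subseteq X$ with $|Y|=2k-5$, and let $T$ and $T'$ range over the
$(k-2)$-subsets of $Y$. If $|T\cap T'|=1$, then $\{r,b\}\cup T$ and
$\{r',b'\}\cup T'$ form both an $r$--$r'$ path and a $b$--$b'$ path. So we may
assume that any two such edges have different colors.

If two $(k-2)$-subsets $T_1,T_2$ of $Y$ differ by one exchange, then each meets
$T'=Y\setminus(T_1\cap T_2)$ in exactly one vertex, so $\{r,b\}\cup T_1$ and
$\{r,b\}\cup T_2$ have the same color. Hence all the edges $\{r,b\}\cup T$ have
one color, and all the edges $\{r',b'\}\cup T'$ have the other. Interchanging
$(r,b)$ and $(r',b')$ if necessary, we may assume that the former are red.

Fix any $T$ and let $h=\{b,r'\}\cup(X\setminus T)$. If $h$ is red, then
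$\{r,b\}\cup T$ and $h$ form a red $r$--$r'$ path. If $h$ is blue, then $h$ and
$\{r',b'\}\cup T$ form a blue $b$--$b'$ path.
\hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{start}.}
Take a red cycle $\cC$ of length $n-1$ and let $Y=e_1\cup(V\setminus V(\cC))$, so
that $|Y|\geq 2k$. Since $t\geq 3$, there is a $v_0$--$v_1$ path of length $2$ in
$Y$ each of whose edges has at least two vertices outside $e_1$. By $(*)$, one of
its edges, say $g$, is blue. Reversing $\cC$ if necessary, we may assume that
$v_1\in g$. Note that any red edge in $Y$ that contains $v_0$ and $v_1$ can
replace $e_1$ in $\cC$.

\medskip
(i) Choose a red edge $e\supseteq\{v_0,v_1\}$ and a blue edge $f\ni v_1$, both in
$Y$, so that $d=|e\setminus f|$ is minimum subject to $d\geq 2$. The pair $e_1,g$
shows that this is possible. Suppose that $d\geq 3$. Form an edge $h$ from $e$ by
removing two vertices of $e\setminus(f\cup\{v_0\})$, and adding one vertex of
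$f\setminus e$ and one vertex of $Y\setminus(e\cup f)$. The last set is nonempty
because $|e\cup f|<2k$. Then $v_0,v_1\in h$, $|e\setminus h|=2$ and
$|h\setminus f|=d-1$, so either color of $h$ contradicts the choice of $d$.

Hence $d=2$. Replace $e_1$ by $e$, let $\cQ$ consist of the edge $f$, and write
$f\setminus e=\{b_0,b\}$ and $e\setminus f=\{r_0,r\}$ with $r\neq v_0$. This is a
$(1,t-2)$-configuration.

\medskip
(ii) Apply Lemma \ref{walk} to $e_1$, $g$ and $v_0$, and replace $e_1$ by the
resulting red edge. We obtain a vertex $b_0\notin V(\cC)$ and a blue edge $g_1$
with
$$v_1\in g_1\subseteq e_1\cup\{b_0\}.$$
Let $U=V\setminus(V(\cC)\cup\{b_0\})$, so that $|U|\geq k-1$. We may assume that
there is also a blue edge $g_2$ with
$$v_1\in g_2\subseteq e_2\cup U.$$
Indeed, suppose that there is none, and take a $(k-1)$-set $Z\subseteq U$, a
vertex $z\in Z$ and a vertex $a\in A_2$. The edges
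$\{v_1,a\}\cup(Z\setminus\{z\})$ and $\{v_1,z\}\cup A_2$ are red. By $(*)$, the
first forces $\{v_2,b_0\}\cup A_2$ to be blue, and the second forces
$\{v_2\}\cup Z$ to be blue. These two blue edges serve as $g_1$ and $g_2$ once we
renumber $\cC$ to start at $e_2$.

Now apply Lemma \ref{walk} to $e_2$, $g_2$ and $v_2$, and replace $e_2$ and $g_2$
by the resulting edges. Since $n\geq 4$, we have $g_1\cap g_2=\{v_1\}$. Let
$\cQ=g_1g_2$, and let $r_0$, $r$ and $b$ be the vertices of $e_1\setminus g_1$,
$e_2\setminus g_2$ and $g_2\setminus e_2$, respectively. The vertices of $\cQ$
outside $\cC$ are exactly $b_0$ and $b$, so this is a $(2,t-2)$-configuration.
\hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Lemma \ref{extend}.}
Take any $(\ell,s)$-configuration, with the notation of Definition \ref{config},
and put $A=A_{\ell+1}$ and $v=v_{\ell+1}$. The edges $e_1,\ldots,e_\ell$ and the
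vertices $r_0,b_0$ stay fixed throughout the proof. By $P_1$ and $P_2$, the path
$\cQ$ meets $A\cup W\cup\{r,b,v\}$ only in $b$. So every blue edge in this set
that contains $b$ extends $\cQ$.

\begin{claim}\label{dichotomy}
One of the following holds, where $T$ ranges over the subsets of $A\cup W$ of the
appropriate size.
\begin{itemize}
\item[\rm(a)] All the edges $\{r,b,v\}\cup T$ are blue.
\item[\rm(b)] All the edges $\{r,b\}\cup T$ are red and all the edges
$\{b,v\}\cup T$ are blue.
\end{itemize}
\end{claim}

\noindent\textbf{Proof of Claim \ref{dichotomy}.}
Assume that (a) fails, so that some edge $e=\{r,b,v\}\cup T$ is red. Suppose that
some edge $g=\{r,b\}\cup T'$ with $T'\subseteq A\cup W$ is blue. Lemma
\ref{walk}, applied to $e$, $g$ and $v$, gives a red edge $e'\supseteq\{r,b,v\}$
and a blue edge $g'\supseteq\{r,b\}$. Replace $e_{\ell+1}$ by $e'$, which meets
$e_\ell$ in $r$, and replace $\cQ$ by $\cQ g'$. As the new $r$ and $b$ take the
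vertices of $e'\setminus g'$ and $g'\setminus e'$. They lie in
$A\cup W\cup\{v\}$ and in $A\cup W$, respectively, so $P_1$ and $P_2$ hold for
$\ell+1$. The set $e'\cup g'$ covers exactly $k-2$ of the $k-2+s$ vertices of
$A\cup W$. We have therefore built an $(\ell+1,s)$-configuration, a
contradiction.

So all the edges $\{r,b\}\cup T'$ are red. Given a $(k-2)$-set
$T\subseteq A\cup W$, choose $T'$ disjoint from $T$. Then $\{r,b\}\cup T'$ and
$\{b,v\}\cup T$ form an $r$--$v$ path, and the second edge is blue by $(*)$.
\hfill$\square$

\medskip
(i) There is a blue edge $h\subseteq A\cup W\cup\{r,b,v\}$ that contains $b$,
contains exactly one vertex $z$ of $W$, and misses some vertex $a$ of $A$. For
$k\geq 4$, take a blue edge from Claim \ref{dichotomy} with $|T\cap W|=1$. For
$k=3$, take distinct $z_1,z_2\in W$; by $(*)$, one of $\{r,b,z_1\}$ and
$\{b,v,z_2\}$ is blue. Now $\cC$ and $\cQ h$, with $a$ and $z$ as the new $r$ and
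$b$, form an $(\ell+1,s-1)$-configuration.

\medskip
(ii) Put $B=A_{\ell+2}$ and $y=v_{\ell+2}$, so that $e_{\ell+2}=\{v,y\}\cup B$.
Since $\ell\leq n-4$, this edge is disjoint from $e_1\cup\dots\cup e_\ell$, and
hence from $\cQ$.

\medskip
\noindent\textbf{Case 1: some blue edge $g$ satisfies
$v\in g\subseteq e_{\ell+2}\cup W$.}

Lemma \ref{walk}, applied to $e_{\ell+2}$, $g$ and $y$, gives a red edge
$e'\supseteq\{v,y\}$ and a blue edge $g'\ni v$, both in $e_{\ell+2}\cup W$. Claim
\ref{dichotomy}, with $T\subseteq A$, gives a blue edge $h$ such that
$\{b,v\}\subseteq h\subseteq A\cup\{r,b,v\}$. Then $h\cap g'=\{v\}$. Replace
$e_{\ell+2}$ by $e'$ and $\cQ$ by $\cQ hg'$. As the new $r$ and $b$ take the
vertices of $e'\setminus g'$ and $g'\setminus e'$. They lie in
$B\cup W\cup\{y\}$ and in $B\cup W$, respectively, so $P_1$ and $P_2$ hold for
$\ell+2$. The set $e'\cup g'$ covers exactly $k-1$ of the $k-2+s$ vertices of
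$B\cup W$, so this is an $(\ell+2,s-1)$-configuration.

\medskip
\noindent\textbf{Case 2: every edge $g$ with $v\in g\subseteq e_{\ell+2}\cup W$
is red.}

Choose $a\in A$, $z\in W$ and a $(k-2)$-set $Z\subseteq W\setminus\{z\}$. The edge
$\{z,v\}\cup Z$ is red, so $\{r,b,z\}\cup(A\setminus\{a\})$ is blue by $(*)$. This
rules out alternative (b) of Claim \ref{dichotomy}. Hence
$$h=\{r,b,v\}\cup(A\setminus\{a\})$$
is blue. Let $h'=\{r,z\}\cup B$, so that $h\cap h'=\{r\}$. If $h'$ is blue, then
$\cC$ and $\cQ hh'$, with $y$ and $z$ as the new $r$ and $b$, form an
$(\ell+2,s-1)$-configuration.

Suppose that $h'$ is red. Choose $Z'\subseteq Z$ with $|Z'|=k-3$, and replace
$e_{\ell+1}$ and $e_{\ell+2}$ by the red edges $h'$ and $f=\{z,v,y\}\cup Z'$.
Keeping $\cQ$, $r$ and $b$, we get another $(\ell,s)$-configuration. In it $z$
plays the role of $v$, and the free set is
$W'=(A\cup W)\setminus(Z'\cup\{z\})$. The edge $\{v,y\}\cup Z$ is red, so $(*)$,
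applied to the edge $f$ of the new cycle, shows that $\{z,v\}\cup A$ is blue.
This blue edge contains $z$ and lies in $f\cup W'$. So the new configuration
falls under Case 1, and the proof is complete.
\hfill$\blacksquare$

\end{document}
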